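\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prob}{Problem}

\newcommand{\inv}{^{-1}}
\newcommand{\oo}{\overline}
\newcommand{\wh}{\widehat}

\title{Free subgroups of automata groups vs boundary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an automaton group containing a non-abelian free subgroup never acts freely on the boundary of its tree. No assumption is made on the generating transducer. More precisely, an automaton group with trivial boundary stabilizers has an amenable commensurated subgroup containing a positive power of every element. This follows from a structure theorem for all the automata groups acting essentially freely: modulo an amenable commensurated subgroup, the dual action is the action of a compact open subgroup of a locally compact group. We obtain this group from the minimal ideal of the closure of the dual semigroup. In the last part of the paper we derive some consequences for singular points and for self-replicating groups.
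\end{abstract}

\section{Introduction}
Since the appearance of the Grigorchuk group, groups generated by Mealy machines have been studied through their action on a rooted tree and on its boundary \cite{Nek05}. Often this action is essentially free, that is, almost every point of the boundary has trivial stabilizer. This is the case for all bireversible transducers \cite{SVV}, among them the Aleshin machine, which generates a free group \cite{VV}. It is also the case for affine groups over the integers \cite{BS}, and for several machines with three states \cite{GS}. Actions in which \emph{every} point has trivial stabilizer are much harder to come by: the known examples, such as the adding machine, are virtually nilpotent. Whether other examples exist is an open problem, which is discussed by D'Angeli and Rodaro in \cite{DR} and goes back to Grigorchuk and Savchuk \cite{GS}.

The problem has been approached under restrictions on the transducer. It is shown in \cite{DR} that a reversible example has to generate a torsion group. D'Angeli, Godin, Klimann, Picantin and Rodaro \cite{DGKPR} prove that such an example has to be bireversible, and they relate the problem, also for transducers with a sink, to periodic Wang tilings. The advantage of reversibility is that the dual transducer acts by permutations. In the bireversible case one even obtains a lattice in a locally compact group, commensurated by the dual group \cite{GM,Fra}. For a general transducer the dual is only a semigroup, and it may collapse long words to the identity.

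In this paper we settle the problem for all the automata groups with a non-abelian free subgroup, whatever the transducer is. We prove that \emph{in such a group the stabilizer of some periodic point either is non-amenable or contains an element of infinite order} (Theorem \ref{theo: main}). Thus algebraic freeness, even of a subgroup, is incompatible with freeness of the boundary action. This may be compared with the alternative of Nekrashevych \cite{Nek10}, which starts from a free subgroup and produces either a free orbit of a free subgroup or a free group of germs. Our result does not solve the problem completely: groups without free subgroups remain, and with them the possible infinite bireversible torsion groups.

The proof recovers for a general transducer what reversibility gives for free. In Section \ref{sec: envelope} we attach to every automaton group $G$ a totally disconnected locally compact group $L$, which acts transitively on a retract of $G$. Almost every point of the boundary defines a map from $G$ to $L$, but there is no a priori reason for these maps to agree or to be homomorphisms. The main step is to show that, for essentially free actions, they all agree modulo the amenable radical of $L$. For this we adapt the convexity method used by Bader, Duchesne and L\'ecureux for invariant random subgroups \cite{BDL}. The outcome is that the dual acts by permutations on the cosets of an amenable commensurated subgroup of $G$ (Theorem \ref{theo: structure}). In Section \ref{sec: free} we combine this with a theorem of Willis \cite{Wil} and with the commuting pairs of \cite{DGKPR} to produce periodic points with large stabilizers, and we collect some consequences. The last section lists the questions that are left open.

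\section{Preliminaries}
Let $A$ be a finite alphabet. We write $A^{*}$, $A^{+}$, $A^{n}$ and $A^{\omega}$ for the sets of finite words, of non-empty words, of words of length $n$ and of right infinite words. The prefix of length $n$ of $\xi\in A^{\omega}$ is $\xi[n]$. A point is \emph{periodic} if it has the form $w^{\omega}$ with $w\in A^{+}$. The uniform measure on the \emph{boundary} $A^{\omega}$ is denoted by $\nu$.

Throughout the paper $\mathscr{A}=(Q,A,\cdot,\circ)$ is a finite invertible transducer: reading $a\in A$ in the state $q\in Q$, it outputs $q\circ a$ and moves to $q\cdot a$, and each map $a\mapsto q\circ a$ is a permutation. The states define automorphisms of the tree $A^{*}$, which generate the \emph{automaton group} $G=\mathcal{G}(\mathscr{A})$, with identity $1$. This group acts on $A^{\omega}$ and preserves $\nu$. For $g\in G$ and $v\in A^{*}$ we denote by $g\circ v$ the image of $v$, and by $g\cdot v\in G$ the \emph{section}, defined by $g\circ(vw)=(g\circ v)((g\cdot v)\circ w)$. Then
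\begin{equation}\label{eq: sections}
(gh)\cdot v=(g\cdot(h\circ v))(h\cdot v),\qquad g\cdot(vw)=(g\cdot v)\cdot w .
\end{equation}
The right action of $A^{*}$ on $G$ by sections is the \emph{dual action}. Let $|g|$ be the word length with respect to $Q\cup Q\inv$, let $B_{r}=\{g:|g|\le r\}$, and put $d(g,h)=|gh\inv|$. By (\ref{eq: sections}) we have $|g\cdot v|\le|g|$ and $(g\cdot v)(h\cdot v)\inv=(gh\inv)\cdot(h\circ v)$. Hence the dual action does not increase distances.

The \emph{cone stabilizer} of $v\in A^{*}$ is the pointwise stabilizer of $vA^{\omega}$, namely
$$
N_{v}=\{g\in G:\ g\circ v=v,\ g\cdot v=1\}.
$$
Note that $hN_{v}h\inv=N_{h\circ v}$. If the action on $(A^{\omega},\nu)$ is essentially free, then every $N_{v}$ is trivial. Most of the time we only need $G$ to have \emph{amenable cone stabilizers}. Since $N_{v}$ fixes $v^{\omega}$ for $v\in A^{+}$, this also holds when the stabilizers of the periodic points are amenable. A point of the boundary is \emph{singular} if it is fixed by an element of $G$ which does not act trivially on any of its neighborhoods. A subgroup $K\le G$ is \emph{commensurated} if $K\cap gKg\inv$ has finite index in $K$ for all $g\in G$.

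\subsection{Locally compact groups and convex compact spaces}\label{sec: convex}
All our locally compact groups are second countable. An element is \emph{elliptic} if it lies in a compact subgroup. If $U$ is a compact open subgroup, an element is elliptic if and only if it has a positive power in $U$.

\begin{theorem}\cite[Theorem 2]{Wil}\label{theo: willis}
The elliptic elements of a totally disconnected locally compact group form a closed subset.
\end{theorem}

Let a locally compact group $H$ act continuously by linear isometries on a separable Banach space $E$. A \emph{convex compact $H$-space} is a non-empty, convex, weak$^{*}$ compact, $H$-invariant set $C\subseteq E^{*}$. It is \emph{irreducible} if it contains no smaller one. We use the following standard facts.
\begin{itemize}
\item[(C1)] $H$ is amenable if and only if it has a fixed point in every convex compact $H$-space \cite[Chapter 4]{Zim}.
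\item[(C2)] An element acting trivially on every irreducible convex compact $H$-space belongs to the \emph{amenable radical} of $H$, its largest closed amenable normal subgroup. See \cite[Proposition 3]{CM} and the proof of \cite[Theorem 1.4]{BDL}.
\item[(C3)] For a standard $\sigma$-finite measure space $Y$, the set $L^{\infty}(Y,C)$ of measurable maps $Y\to C$, up to null sets, is a convex weak$^{*}$ compact subset of $L^{1}(Y,E)^{*}$ \cite[Chapter 4]{Zim}.
\item[(C4)] $C$ is the closed convex hull of its extreme points. A probability measure on $C$ whose barycenter is an extreme point is concentrated at that point \cite[Section 1]{Phe}.
\end{itemize}

\section{A locally compact envelope via the dual action}\label{sec: envelope}
We let maps $f\colon G\to G$ act on the right. We write $g\cdot f$ for the image of $g$, and $ff'$ for $f$ followed by $f'$. With pointwise convergence these maps form a topological monoid. For $v\in A^{*}$ and $g\in G$ consider
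$$
\sigma_{v}\colon h\mapsto h\cdot v,\qquad \rho_{g}\colon h\mapsto hg .
$$
Then $\sigma_{vw}=\sigma_{v}\sigma_{w}$, $\rho_{gh}=\rho_{g}\rho_{h}$, and by (\ref{eq: sections})
\begin{equation}\label{eq: commutation}
\rho_{g}\sigma_{v}=\sigma_{g\circ v}\,\rho_{g\cdot v}.
\end{equation}
Let $M$ be the closure of $\{\sigma_{v}:v\in A^{*}\}$. Its elements map each ball $B_{r}$ into itself. Hence $M$ is a compact monoid, and restriction to $B_{r}$ is a homomorphism onto a finite monoid. Passing to the limit in (\ref{eq: commutation}) we get $\rho_{g}m\in M\rho_{g\cdot m}$ for $m\in M$. Therefore
$$
\Sigma=\{m\rho_{g}:\ m\in M,\ g\in G\}
$$
is a monoid of maps which do not increase distances. If $f=m\rho_{g}$, then $g=1\cdot f$. In particular $M=\{f\in\Sigma:1\cdot f=1\}$ is open in $\Sigma$.

The minimal ideal of a compact monoid $M$ contains an idempotent $e$, and $eMe$ is then a group with identity $e$ \cite{Num}. We fix such an idempotent.

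\begin{definition}[envelope]
The envelope of $\mathscr{A}$ is $L=e\Sigma e$. We also put $U=eMe$ and $X=G\cdot e$.
\end{definition}

\begin{proposition}\label{prop: envelope}
The envelope $L$ is a compactly generated, totally disconnected, locally compact group with identity $e$. It acts transitively on $X$ by isometries, and the stabilizer of $1\in X$ is the compact open subgroup $U$.
\end{proposition}
\begin{proof}
Clearly $L$ is a monoid with identity $e$, it is closed in $\Sigma$, and $L\cap M=U$. Let $\ell\in L$ and $g=1\cdot\ell$. The element $\ell(e\rho_{g}\inv e)=\ell\rho_{g}\inv e$ fixes $1$, so it belongs to the group $U$. Thus every element of $L$ has a right inverse, and $L$ is a group. Its elements and their inverses do not increase distances, so they act on $X$ by isometries. Since $\ell=e\ell$, restriction to $X$ identifies $L$ with a group of isometries endowed with pointwise convergence. Hence $L$ is a second countable, totally disconnected topological group, in which $U$ is compact and open. The action is transitive because $1\cdot(e\rho_{x}e)=x$ for $x\in X$.

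Applying $e$ to a path in the Cayley graph of $G$, we see that every $x\in X$ is joined to $1$ by a chain in $X$ with steps of length at most one. It follows that $L$ is generated by the compact set $\{\ell\in L:|1\cdot\ell|\le1\}$.
\end{proof}

We would like the map $f\mapsto efe$ from $\Sigma$ to $L$ to be a homomorphism. To measure its failure we study the product $e\Sigma\times\Sigma e\to L$, and we begin by putting a measure on each side. For $k\in L$ and $j\in eM$ define $k*j\in eM$ by
\begin{equation}\label{eq: star}
kj=(k*j)\rho_{g},\qquad\mbox{where }g=1\cdot(kj).
\end{equation}
Note that $u*j=uj$ for $u\in U$.

\begin{lemma}\label{lem: lambda}
There is a probability measure $\lambda$ on $eM$, with full support, which is preserved by $j\mapsto k*j$ for every $k\in L$.
\end{lemma}
\begin{proof}
For $m\in eM$ and $t\ge 1$ put
$$
\lambda_{m,t}=\frac1t\sum_{n=0}^{t-1}\frac{1}{|A|^{n}}\sum_{v\in A^{n}}\delta_{m\sigma_{v}} .
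$$
Right multiplication by $\sigma_{a}$, for a uniformly chosen letter $a$, defines a Markov chain on the finite set of restrictions to $B_{r}$ of the elements of $eM$. This chain is irreducible. Indeed, every element of $M$ agrees on $B_{r}$ with some $\sigma_{v}$, and for $m\in eM$ we have $me\in U$ and $m(me)\inv=e$. Therefore, for each $r$, the images of the measures $\lambda_{m,t}$ converge to the unique stationary distribution, which is positive everywhere. Hence $\lambda_{m,t}$ converges weakly to a measure $\lambda$ which has full support and does not depend on $m$.

Write $k\in L$ as $k=m\rho_{g}$, with $m\in eM$. By (\ref{eq: commutation}) we have $k*(e\sigma_{v})=m\sigma_{g\circ v}$. Since $g$ permutes $A^{n}$, the continuous map $j\mapsto k*j$ sends $\lambda_{e,t}$ to $\lambda_{m,t}$, and so it preserves $\lambda$.
\end{proof}

\subsection{Boundary points as retractions}
Let $P=\{p\in\Sigma e: ep=e\}$. The elements of $P$ are retractions of $G$ onto $X$. They fix $1$, so $P$ is a closed subset of $M$, and it contains $e$. For $f\in\Sigma$ put
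$$
\wh f=fe(efe)\inv\in P .
$$
This depends continuously on $f$. If $f=f_{1}ef_{2}$ with $f_{1},f_{2}\in\Sigma$, then $efe=(ef_{1}e)(ef_{2}e)$, whence $\wh f=f_{1}e(ef_{1}e)\inv$. From this expression we obtain
\begin{equation}\label{eq: hat}
\wh{ff'}=\wh f\quad\mbox{and}\quad f=\wh f\,ef\qquad\mbox{for all }f\in\Sigma e\Sigma,\ f'\in\Sigma .
\end{equation}
Note also that if $m,m'\in M$ agree on $B_{r}$, then so do $\wh m$ and $\wh{m'}$.

Let $Z$ be the set of the points $\xi\in A^{\omega}$ such that, for every $g\in G$, each finite word is a factor of $g\circ\xi$. It is a $G$-invariant Borel set with $\nu(Z)=1$.

\begin{lemma}\label{lem: retractions}
For every $\xi\in Z$ the limit $p_{\xi}=\lim_{n}\wh{\sigma_{\xi[n]}}\in P$ exists. Put $\alpha(g,\xi)=e\rho_{g}p_{\xi}\in L$. The following facts hold.
\begin{enumerate}
\item[i)] $h\cdot p_{\xi}=h'\cdot p_{\xi}$ if and only if $h\cdot\xi[n]=h'\cdot\xi[n]$ for some $n$.
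\item[ii)] The image of $\nu$ under $\xi\mapsto p_{\xi}$ has full support in $P$.
\item[iii)] $\rho_{g}p_{\xi}=p_{g\circ\xi}\,\alpha(g,\xi)$ and $\alpha(gh,\xi)=\alpha(g,h\circ\xi)\alpha(h,\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $r$ and choose a word $w$ such that $\sigma_{w}$ agrees with $e$ on $B_{r}$. There is a word $v$ such that $\xi[n]=vwv_{n}$ for all large $n$. Then $\sigma_{\xi[n]}$ agrees on $B_{r}$ with $\sigma_{v}e\sigma_{v_{n}}$. By (\ref{eq: hat}) the restriction of $\wh{\sigma_{\xi[n]}}$ to $B_{r}$ does not depend on $n$, so the limit exists.

$i)$. For $n$ as above, the equalities $p_{\xi}=\sigma_{\xi[n]}e(e\sigma_{\xi[n]}e)\inv$ and $\sigma_{\xi[n]}=p_{\xi}e\sigma_{\xi[n]}$ hold on $B_{r}$. Hence $p_{\xi}$ and $\sigma_{\xi[n]}$ identify the same pairs of elements of $B_{r}$.

$ii)$. Let $p\in P$, so that $p=pe=\wh p$. Choose $v$ such that $\sigma_{v}$ agrees with $p$ on $B_{r}$. By (\ref{eq: hat}), $p_{\xi}$ agrees with $p$ on $B_{r}$ for every $\xi\in vA^{\omega}\cap Z$.

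$iii)$. Let $m$ be a limit point of the sequence $\sigma_{\xi[n]}$. On each ball $m$ agrees with an element of the compact set $MeM$, so $m\in MeM$. By (\ref{eq: commutation}), $m'=\rho_{g}m\rho_{g\cdot m}\inv\in\Sigma e\Sigma$ is a limit point of the sequence $\sigma_{(g\circ\xi)[n]}$. Thus $p_{\xi}=\wh m$ and $p_{g\circ\xi}=\wh{m'}$. The element $f=\rho_{g}p_{\xi}$ lies in $m'\Sigma$. By (\ref{eq: hat}) we get $\wh f=p_{g\circ\xi}$ and $f=p_{g\circ\xi}\,ef$, which is the first equality. The second one follows from $e\rho_{g}\rho_{h}p_{\xi}=e\rho_{g}p_{h\circ\xi}\,\alpha(h,\xi)$.
\end{proof}

By $iii)$ the group $G$ acts on $Z\times L$ by
$$
g(\xi,\ell)=(g\circ\xi,\ \alpha(g,\xi)\ell),
$$
and it preserves the product of $\nu$ with a left Haar measure. The next lemma expresses the amenability of this action, in the sense of Zimmer. The reason behind it is the hyperfiniteness of the cofinality relation on $A^{\omega}$, which is exploited in a similar way in \cite{GN}. This is the only step in the proof of Theorem \ref{theo: structure} where the cone stabilizers intervene. We need the lemma first for $(H,O)=(G,L)$, and later for a smaller pair.

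\begin{lemma}\label{lem: averaging}
Suppose that $G$ has amenable cone stabilizers. Let $H\le G$ and $U\le O\le L$ be subgroups such that, for all $g\in G$ and $\xi\in Z$, we have $g\in H$ if and only if $\alpha(g,\xi)\in O$. Then for every convex compact $H$-space $D$ there is an $H$-equivariant element of $L^{\infty}(Z\times O,D)$.
\end{lemma}
\begin{proof}
For $y=(\xi,\ell)\in Z\times O$ put $x(y)=1\cdot\ell\inv\in X$. Since $1\cdot\alpha(h,\xi)=h\cdot p_{\xi}$, we may define
$$
F(y)=\{h\in G:\ \alpha(h,\xi)\ell\in U\}=\{h\in G:\ h\cdot p_{\xi}=x(y)\}.
$$
The first description gives $F(y)\subseteq H$, and $F(gy)g=F(y)$ for $g\in H$. The second one gives $x(y)\in F(y)$. By Lemma \ref{lem: retractions} $i)$, $F(y)$ is the increasing union of the sets
$$
F_{n}(y)=\{h\in G:\ h\cdot\xi[n]=x(y)\cdot\xi[n]\}.
$$
By (\ref{eq: sections}), $F_{n}(gy)g$ is the set of the elements having the same section at $\xi[n]$ as $x(gy)g$. This element belongs to $F(y)$, whence
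\begin{equation}\label{eq: eventually}
F_{n}(gy)=F_{n}(y)g\inv\qquad\mbox{for all sufficiently large }n .
\end{equation}

If $g\in N_{w}$ and $\xi\in wA^{\omega}\cap Z$, then $g\cdot p_{\xi}=1$ by Lemma \ref{lem: retractions} $i)$, that is, $\alpha(g,\xi)\in U$. Hence $N_{w}\le H$, and by (C1) we can choose, for each $w\in A^{*}$, a point $d_{w}\in D$ fixed by $N_{w}$.

Put $v=\xi[n]$. Two elements of $F_{n}(y)$ which send $v$ to the same word agree on $vA^{\omega}$. Therefore $F_{n}(y)$ is a union of at most $|A|^{n}$ cosets $hN_{v}$. Since $hN_{v}h\inv=N_{h\circ v}$, the point $h\inv d_{h\circ v}$ depends only on the coset. Let $s_{n}(y)\in D$ be the average of these points over the cosets contained in $F_{n}(y)$. The map $s_{n}$ is locally constant. Since $(hg\inv)\circ(g\circ v)=h\circ v$, it follows from (\ref{eq: eventually}) that $g\inv s_{n}(gy)=s_{n}(y)$ for all large $n$, for any fixed $g\in H$ and $y$. By dominated convergence the difference of the two sides tends to zero in the weak$^{*}$ topology. Hence any weak$^{*}$ limit point of the sequence $s_{n}$, which exists by (C3), is equivariant.
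\end{proof}

\subsection{Reversibility modulo an amenable subgroup}
Let $R$ be the amenable radical of $L$. The following proposition is the core of the paper.

\begin{proposition}\label{prop: radical}
Suppose that $G$ has amenable cone stabilizers. Then for all $j\in e\Sigma$ and $p,p'\in P$ the element
$$
\beta(j,p,p')=(jp')\inv(jp)\in L
$$
belongs to $R$.
\end{proposition}
\begin{proof}
Note that
\begin{equation}\label{eq: beta}
\beta(kj,p,p')=\beta(j,p,p')\quad\mbox{for }k\in L,\qquad\beta(e,p,p')=e .
\end{equation}
Let $C$ be an irreducible convex compact $L$-space, with $L$ acting on the left, and let $c$ be an extreme point of $C$. By (C2) and (C4) it suffices to prove that $\beta(j,p,p')$ fixes $c$.

Let $\mathcal{S}$ be the set of the maps $s\in L^{\infty}(Z\times Z\times L,C)$ such that, for every $g\in G$,
\begin{equation}\label{eq: equivariance}
s(g\circ\xi,\ g\circ\eta,\ \alpha(g,\xi)\ell)=\alpha(g,\eta)\,s(\xi,\eta,\ell)\qquad\mbox{almost everywhere.}
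\end{equation}
This set is convex and weak$^{*}$ compact. To see that it is non-empty, make $D=L^{\infty}(Z,C)$ into a convex compact $G$-space by $(gt)(g\circ\eta)=\alpha(g,\eta)t(\eta)$. Then $\mathcal{S}$ is the set of the equivariant elements of $L^{\infty}(Z\times L,D)$, and Lemma \ref{lem: averaging} applies with $(H,O)=(G,L)$. The group $L$ acts on $\mathcal{S}$ by $(ks)(\xi,\eta,\ell)=s(\xi,\eta,\ell k)$.

For a Borel representative of $s\in\mathcal{S}$ and for $j\in e\Sigma$ put
$$
T_{s}(j,\xi,\eta)=(jp_{\eta})\,s\big(\xi,\eta,(jp_{\xi})\inv\big),
$$
and define
$$
\Phi(s)=\int_{eM\times Z\times Z}T_{s}(j,\xi,\eta)\,d\lambda(j)\,d\nu(\xi)\,d\nu(\eta)\ \in C .
$$
For $j\in eM$ we have $jp_{\xi}\in U$. By Lemma \ref{lem: lambda}, $\lambda$ is invariant under left multiplication by $U$, so we may multiply $j$ on the left by an independent Haar distributed element of $U$. This leaves $\beta(j,p_{\xi},p_{\eta})$ unchanged, and it turns $(jp_{\xi})\inv$ into an independent Haar distributed element $u\in U$. Therefore
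\begin{equation}\label{eq: Phi}
\Phi(s)=\int u\inv\beta(j,p_{\xi},p_{\eta})\inv\,s(\xi,\eta,u)\;du\,d\lambda(j)\,d\nu(\xi)\,d\nu(\eta).
\end{equation}
Since $U$ is open, this shows that $\Phi(s)$ does not depend on the representative, and that $\Phi\colon\mathcal{S}\to C$ is affine and weak$^{*}$ continuous.

We claim that $\Phi$ is $L$-equivariant. By Lemma \ref{lem: retractions} $iii)$ we have $j\rho_{g}p_{\xi}=(jp_{g\circ\xi})\alpha(g,\xi)$, and likewise for $\eta$. Substituting in (\ref{eq: equivariance}) we get, for every $g\in G$,
\begin{equation}\label{eq: T}
T_{s}(j\rho_{g},\xi,\eta)=T_{s}(j,g\circ\xi,g\circ\eta)\qquad\mbox{for almost all }(j,\xi,\eta)\in eM\times Z\times Z .
\end{equation}
The exceptional set of (\ref{eq: equivariance}) is avoided because, for fixed $\xi$, the element $(jp_{g\circ\xi})\inv$ is Haar distributed in $U$. Now let $k\in L$. By definition $T_{ks}(j,\xi,\eta)=k\,T_{s}(k\inv j,\xi,\eta)$. By (\ref{eq: star}) we can write $k\inv j=(k\inv*j)\rho_{g}$, where $g$ depends on $j$ but not on $\xi,\eta$, and by Lemma \ref{lem: lambda} the element $k\inv*j$ has law $\lambda$. We apply (\ref{eq: T}), integrate in $(\xi,\eta)$ using the $G$-invariance of $\nu$, and then integrate in $j$. This gives $\Phi(ks)=k\Phi(s)$, as claimed.

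Hence $\Phi(\mathcal{S})$ is a convex compact $L$-space contained in $C$, and so it is equal to $C$. Choose $s$ with $\Phi(s)=c$. Since $c$ is extreme, (C4) gives $T_{s}=c$ almost everywhere on $eM\times Z\times Z$. By (\ref{eq: T}), for every $g\in G$ we also have $T_{s}(j\rho_{g},\xi,\eta)=c$ almost everywhere. If $g\cdot p_{\xi}=1$, then $j\rho_{g}p_{\xi}\in U$. Thus the change of variable which led to (\ref{eq: Phi}) gives
$$
s(\xi,\eta,u)=\beta(j\rho_{g},p_{\xi},p_{\eta})\,uc
$$
for almost all $(j,\xi,\eta,u)\in eM\times Z\times Z\times U$ with $g\cdot p_{\xi}=1$. The left side depends neither on $j$ nor on $g$. Comparing with the case $g=1$, we obtain
\begin{equation}\label{eq: compare}
\beta(j\rho_{g},p,p')\,uc=\beta(j',p,p')\,uc
\end{equation}
for almost all $(j,j',p,p',u)\in eM\times eM\times P\times P\times U$ with $g\cdot p=1$. This last condition is open, both sides of (\ref{eq: compare}) are continuous, and all the measures have full support by Lemmata \ref{lem: lambda} and \ref{lem: retractions}. Therefore (\ref{eq: compare}) holds whenever $g\cdot p=1$. Taking $j'=u=e$ we conclude that
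$$
\beta(j\rho_{g},p,p')\,c=c\qquad\mbox{for all }j\in eM,\ p,p'\in P\mbox{ and }g\in G\mbox{ with }g\cdot p=1 .
$$

Finally, let $j\in e\Sigma$ and $p,p'\in P$ be arbitrary. By (\ref{eq: beta}) we may replace $j$ by $(jp)\inv j$, and so assume that $jp=e$. Then $j=j_{1}\rho_{g}$ with $j_{1}\in eM$ and $g\cdot p=1\cdot(jp)=1$, which is the case just treated.
\end{proof}

We can now prove the structure theorem. Put $\oo L=L/R$ and $\oo U=UR/R$. Then $\oo L$ is a compactly generated, totally disconnected, locally compact group with trivial amenable radical, and $\oo U$ is a compact open subgroup. For $f\in\Sigma$ let $\theta(f)=(efe)R\in\oo L$. We abbreviate $\theta(\rho_{g})$ to $\theta(g)$, and $\theta(\sigma_{v})$ to $\theta(v)$.

\begin{theorem}\label{theo: structure}
Let $G=\mathcal{G}(\mathscr{A})$ act essentially freely on the boundary or, more generally, have amenable cone stabilizers. The following facts hold.
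\begin{enumerate}
\item[i)] The maps $\theta\colon G\to\oo L$ and $\theta\colon A^{*}\to\oo U$ are homomorphisms, and
$$
\theta(g)\theta(v)=\theta(g\circ v)\theta(g\cdot v)\qquad\mbox{for all }g\in G,\ v\in A^{*}.
$$
\item[ii)] $\theta(A^{*})$ is dense in $\oo U$, and $\oo L=\oo U\theta(G)$.
\item[iii)] $K=\{g\in G:\theta(g)\in\oo U\}$ is an amenable commensurated subgroup of $G$.
\item[iv)] The rule $Kg\mapsto K(g\cdot v)$ defines an action of $A^{*}$ on $K\backslash G$ by permutations.
\end{enumerate}
\end{theorem}
\begin{proof}
$i)$. For $f,f'\in\Sigma$ we have $f'e=\wh{f'}(ef'e)$, and so $eff'e=(ef\wh{f'})(ef'e)$. By Proposition \ref{prop: radical}, applied to $j=ef$, $p=\wh{f'}$ and $p'=e$, the elements $ef\wh{f'}$ and $efe$ coincide modulo $R$. Hence $\theta\colon\Sigma\to\oo L$ is a continuous homomorphism. The formula is the image of (\ref{eq: commutation}).

$ii)$. The first claim follows from $\theta(M)=\oo U$. If $\ell\in L$ and $x=1\cdot\ell$, then $e\rho_{x}e$ also sends $1$ to $x$, so that $\ell\in U(e\rho_{x}e)$.

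$iii)$. The subgroup $K$ is commensurated because $\oo U$ is compact and open. The open subgroup $O=UR$ is amenable, since $R$ is amenable and $O/R$ is compact. By Proposition \ref{prop: radical}, $\alpha(g,\xi)R=\theta(g)$ for all $g$ and $\xi$. Thus the pair $(K,O)$ satisfies the hypothesis of Lemma \ref{lem: averaging}. Let $D$ be a convex compact $K$-space. The $K$-equivariant elements of $L^{\infty}(Z\times O,D)$ then form a non-empty set, which is a convex compact $O$-space under right translation of the second variable. By (C1) it contains a fixed point. This is a map which does not depend on the second variable, that is, a $K$-equivariant map $t\colon Z\to D$. The point $\int t\,d\nu\in D$ is fixed by $K$, whence $K$ is amenable.

$iv)$. By $ii)$ the map $Kg\mapsto\oo U\theta(g)$ is a bijection from $K\backslash G$ onto $\oo U\backslash\oo L$. By $i)$ we have $\oo U\theta(g\cdot v)=\oo U\theta(g)\theta(v)$.
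\end{proof}

\section{Free subgroups and the dynamics on the boundary}\label{sec: free}
Following \cite{DGKPR}, we call $(h,w)\in G\times A^{+}$ a \emph{commuting pair} if $h\circ w=w$ and $h\cdot w=h$. In this case $h$ fixes $w^{\omega}$, and this point is singular if $h\ne1$. It is observed in \cite{DGKPR} that commuting pairs arise from the cycles of the helix graphs of \cite{AKLMP}, that is, from the periodic orbits of the map $(g,v)\mapsto(g\cdot v,g\circ v)$. The difficulty is that the element $h$ obtained in this way may be trivial. Theorem \ref{theo: structure} provides an invariant of the orbits, the conjugacy class of $\theta(v)\theta(g)$, which can prevent this.

\begin{theorem}\label{theo: closing}
Let $G=\mathcal{G}(\mathscr{A})$ have amenable cone stabilizers, and let $\oo L$ and $K$ be as in Theorem \ref{theo: structure}. At least one of the following holds.
\begin{enumerate}
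\item[i)] Every element of $\oo L$ is elliptic, and every element of $G$ has a positive power in $K$.
\item[ii)] For every $z\in A^{+}$ there is a commuting pair $(h,w)$ such that $h$ has infinite order and the orbit of $w^{\omega}$ meets $zA^{\omega}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If every element of $\oo L$ is elliptic, then each $\theta(g)$ has a positive power in $\oo U$, and $i)$ holds. Otherwise, by Theorem \ref{theo: willis}, the non-elliptic elements form a non-empty open set. By Theorem \ref{theo: structure} $ii)$ the set $\theta(zA^{*})\theta(G)$ is dense in $\oo L$. Hence there are $v_{0}\in zA^{*}$ and $g_{0}\in G$ such that $\theta(v_{0})\theta(g_{0})$ is not elliptic. Define
$$
g_{i+1}=g_{i}\cdot v_{i},\qquad v_{i+1}=g_{i}\circ v_{i},\qquad\gamma_{i}=\theta(v_{i})\theta(g_{i}).
$$
By Theorem \ref{theo: structure} $i)$ we have $\gamma_{i+1}=\theta(g_{i})\theta(v_{i})$, which is conjugate to $\gamma_{i}$. So no $\gamma_{i}$ is elliptic. Moreover, the orbit of each $v_{i}$ meets $zA^{*}$. Since $|g_{i}|\le|g_{0}|$ and $|v_{i}|=|v_{0}|$, the sequence $(g_{i},v_{i})$ is eventually periodic. After discarding finitely many terms we may assume that it is periodic, of period $n$.

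Put $w_{i}=v_{i}v_{i+1}\ldots v_{i+n-1}$. Reading this word block by block, we find $g_{i}\circ w_{i}=w_{i+1}$ and $g_{i}\cdot w_{i}=g_{i+n}=g_{i}$. Hence
$$
h=g_{n-1}\ldots g_{1}g_{0},\qquad w=w_{0}
$$
form a commuting pair, and the orbit of $w^{\omega}$ meets $zA^{\omega}$. From $\gamma_{i}^{t}=\theta(v_{i})\gamma_{i+1}^{t-1}\theta(g_{i})$ we get by induction
$$
\gamma_{0}^{n}=\theta(w)\theta(h).
$$
By Theorem \ref{theo: structure} $i)$ the elements $\theta(w)$ and $\theta(h)$ commute. If we had $h^{t}=1$ for some $t\ge1$, then $\gamma_{0}^{nt}=\theta(w)^{t}\in\oo U$, and $\gamma_{0}$ would be elliptic. Thus $h$ has infinite order.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem}\label{theo: main}
Let $\mathscr{A}$ be any finite invertible transducer, and let $G=\mathcal{G}(\mathscr{A})$. Suppose that the stabilizer of every periodic point of the boundary is an amenable torsion group; for instance, suppose that all these stabilizers are trivial. Then $G$ has an amenable commensurated subgroup containing a positive power of every element of $G$. In particular, $G$ has no non-abelian free subgroup.
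\end{theorem}
\begin{proof}
The cone stabilizers are amenable, and case $ii)$ of Theorem \ref{theo: closing} is excluded. Hence every element of $G$ has a positive power in $K$, which is amenable and commensurated by Theorem \ref{theo: structure}. Suppose that $g,h\in G$ freely generate a free group. There are $m,n\ge1$ with $g^{m},h^{n}\in K$. These two elements again generate a free group of rank two, contrary to the amenability of $K$.
\end{proof}

It is essential here that $G$ is closed under sections. Indeed, the free group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ acts freely, by left multiplication, on the invertible matrices $I+2Y$, where $Y$ runs over the $2\times2$ matrices with entries in the $2$-adic integers. In the coordinate $Y$ this is an action by affine maps with integer coefficients, hence by finite-state automorphisms of the tree over $\{0,1\}^{4}$ \cite{BS}. This example also shows that, in an automaton group containing a given free subgroup, the non-trivial elements with a fixed point may all lie outside that subgroup.

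\subsection{Some general consequences}
The existence of automata groups without singular points is studied in \cite{DGKPR}. For essentially free actions we obtain the following.

\begin{corollary}
If an automaton group acts essentially freely and contains a non-abelian free subgroup, then its singular points are dense in the boundary.
\end{corollary}
\begin{proof}
As in the proof of Theorem \ref{theo: main}, case $i)$ of Theorem \ref{theo: closing} is excluded. In case $ii)$ all the points in the orbit of $w^{\omega}$ are singular.
\end{proof}

The next corollary shows that the failure of reversibility is confined to an amenable subgroup.

\begin{corollary}\label{cor: merging}
Let $G=\mathcal{G}(\mathscr{A})$ have amenable cone stabilizers. The elements $gh\inv$ such that $g\cdot v=h\cdot v$ for some $v\in A^{*}$, together with all their sections, lie in the amenable subgroup $K$.
\end{corollary}
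\begin{proof}
By Theorem \ref{theo: structure} $iv)$, the equality $g\cdot v=h\cdot v$ implies $Kg=Kh$. The coset $K$ is fixed by the dual action, so $K$ is closed under sections.
\end{proof}

Recall that $G$ is \emph{self-replicating} if for all $a,b\in A$ and $h\in G$ there is $g\in G$ with $g\circ a=b$ and $g\cdot a=h$. Self-replicating groups acting essentially freely are of interest because they are scale-invariant, see \cite{GS}. In the affine examples the translations form a level-transitive abelian subgroup. A weak form of this feature is always present.

\begin{corollary}
A self-replicating automaton group acting essentially freely has an amenable commensurated subgroup which is transitive on every level of the tree.
\end{corollary}
\begin{proof}
By induction on $n$, for all $v,w\in A^{n}$ there is $g\in G$ with $g\circ v=w$ and $g\cdot v=1$. By Corollary \ref{cor: merging} we have $g\in K$.
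\end{proof}

We conclude by showing what would be needed to finish the problem. The proof uses the counting argument that is familiar for contracting groups \cite{Nek05}, with contraction holding only on average.

\begin{proposition}\label{prop: compact}
If $G=\mathcal{G}(\mathscr{A})$ acts essentially freely and the envelope $L$ is compact, then $G$ is virtually nilpotent.
\end{proposition}
\begin{proof}
By Proposition \ref{prop: envelope} the set $X$ is finite, say $X\subseteq B_{b}$. Then $G\cdot m\subseteq B_{b}$ for all $m\in MeM$. Put $r=4(b+1)$. For $\xi\in Z$ and large $n$, the map $\sigma_{\xi[n]}$ agrees on $B_{r}$ with an element of $MeM$. By dominated convergence there is $n$ such that, for every $h\in B_{r}$, the average of $|h\cdot v|$ over $v\in A^{n}$ is at most $b+1$.

An element $g\in B_{rt}$ is a product of $t$ elements of $B_{r}$. By (\ref{eq: sections}), and since $G$ permutes $A^{n}$, the average of $|g\cdot v|$ is at most $rt/4$. So $|g\cdot v|\le rt/4$ for some $v\in A^{n}$. As $N_{v}$ is trivial, $g$ is determined by the triple $(v,g\circ v,g\cdot v)$. Hence $|B_{rt}|\le|A|^{2n}|B_{rt/4}|$ for all $t\ge1$. Thus $G$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem \cite{Gro}.
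\end{proof}

\section{Open Problems}
We end with three questions that our arguments do not answer.

\begin{prob}
Is the envelope compact whenever all the boundary stabilizers are trivial? By Proposition \ref{prop: compact}, a positive answer would show that only virtually nilpotent automata groups act freely. Theorem \ref{theo: closing} shows only that every element of $L/R$ is elliptic.
\end{prob}

\begin{prob}
For an essentially free action, is there a locally virtually nilpotent commensurated subgroup with the property in Theorem \ref{theo: structure} $iv)$?
\end{prob}

\begin{prob}
Does every automaton group with a non-abelian free subgroup have a singular point? By Theorem \ref{theo: closing}, a counterexample would have a non-amenable cone stabilizer.
\end{prob}

\end{document}
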